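\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Oc{{\mathcal O}}
\newcommand\Ps{{\mathbb P}}
\newcommand\C{{\mathbb C}}
\newcommand\lExt{{\mathcal E}xt}

\begin{document}
\title{Comments on Gauge Changing Five-Brane Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $k$ vertical five-branes dissolve in a heterotic compactification on an
elliptic Calabi-Yau threefold, a spectral cover bundle $V$ of rank $n$ is
replaced by $V\oplus\pi^*M$, with $M$ a stable $SU(m)$ bundle on the base. We
study the moduli which mix the two summands. First we show that the formula of
Andreas and Hern\'andez Ruip\'erez for their number holds for general $M$ as
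soon as $k\ge mv$, where $v$ counts the vector-like pairs of $V$. This is valid
over every rational base, and the bound is optimal. Then, for the standard
chiral bundles over del Pezzo surfaces of degree at least two, with matter curve
a sufficiently positive multiple of the anticanonical class, we find the exact
number $k_*$ of five-branes below which the formula holds for every $M$.
Finally we prove that in this setting $V\oplus\pi^*M$ deforms to a stable
$SU(n+m)$ bundle, for some $M$, if and only if $k\ge k_*$.
\end{abstract}
\maketitle

\section{Introduction}

Four-dimensional $N=1$ heterotic vacua with different gauge groups can be
connected through singular configurations of the gauge bundle. The prototype is
the small instanton transition \cite{Wi}, in which a five-brane turns into a
gauge instanton of finite size. Elliptic Calabi-Yau threefolds
$\pi\colon X\to B$ are a good place to study such transitions. They carry
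explicit stable $SU(n)$ bundles $V$, given by spectral covers, and anomaly
cancellation supplies the five-branes \cite{FMW}.

Five-branes on curves in the base change the number of generations when they
dissolve \cite{OPP}, and the resulting moduli were counted in \cite{BDO}.
Five-branes on elliptic fibers change the gauge group instead
\cite{BJPS,OPP}. If $k$ of them dissolve, the new bundle is
$$
E=V\oplus\pi^*M,
$$
where $M$ is a stable $SU(m)$ bundle on $B$ with $c_2(M)=k$. The difficult part
of $H^1(\End E)$ consists of the two groups which mix the summands, since an
index theorem gives only the difference of their dimensions \cite{BJPS}.

Andreas and Hern\'andez Ruip\'erez \cite{AH} localized these groups on the
matter curve $S\subset B$. With $N=\frac12c_3(V)$ they arrived at
\begin{equation}
\dim\Ext^1(V,\pi^*M)=mN,\qquad \dim\Ext^1(\pi^*M,V)=0 .
\label{AH}
\end{equation}
They assume that $S$ has genus $g>1$, that $M$ is general, and that
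$H^0(\operatorname{ad}M\otimes K_B(S))=0$. The last condition holds once $k$
exceeds a constant which is not made explicit. He, Ovrut and Reinbacher
\cite{HOR} independently counted the moduli of generic bundles $E$ over
$B=dP_9$, where $M$ has a spectral description of its own. It was later shown
that the cohomology of spectral bundles can jump in moduli space \cite{DHOR},
so special bundles have to be considered too.

Special bundles also decide whether $SU(n)\times SU(m)$ can be deformed to
$SU(n+m)$. A sum of two stable bundles of equal slope deforms to a stable one
if both mixed groups are non-zero and its deformations are unobstructed
\cite{Hu}; see also \cite{LY}. On a Calabi-Yau threefold the obstructions are
the main difficulty. In \cite{AC2}, for instance, integrability was assumed,
and in the language of intersecting branes the F-terms often forbid turning on
both mixed fields \cite{DW}. The stable extensions of \cite{AC1,AC3} avoid the
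problem by twisting the summands with line bundles, so they are not constructed
as deformations of $E$.

We therefore ask: \emph{for which numbers of five-branes is \eqref{AH} true,
and for which does $E$ deform to a stable bundle?} We may assume $N\ge0$, and
we write $v=h^1(X,V)$ for the number of vector-like pairs. There are three
results.

The first concerns general $M$, over any rational base and for any genus and
any spectral line bundle. Formula \eqref{AH} holds as soon as $k\ge mv$. For
smaller $k$ both dimensions exceed \eqref{AH} by at most $mv-k$
(Theorem~\ref{general}). This excess is attained by the non-chiral standard
bundles of \cite{FMW} over del Pezzo surfaces. If $v\le1$, the formula thus
holds for all $k$ for which stable bundles exist.

The second concerns every $M$. Let $B$ be a del Pezzo surface of degree at
least two, polarized by $-K_B$, with $S$ proportional to $-K_B$. The last
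condition is automatic when all five-branes are vertical and the hidden bundle
is trivial, as in \cite{AH}. Let $D$ be a line if $B=\Ps^2$, a ruling if
$B=\Ps^1\times\Ps^1$, and a $(-1)$-curve otherwise, and suppose that
$K_B+S-2D$ is effective. Then \eqref{AH} holds for every stable $M$ if $k$ is
less than
\begin{equation}
k_*=N-g+m+1+D\cdot(K_B+S),
\label{kstar}
\end{equation}
and in this range $E$ has no stable deformation (Theorem~\ref{every}).

The third is the converse. For a standard chiral $V$, every $m\ge2$ and every
$k\ge k_*$, we construct a stable $M$ and an algebraic family of stable bundles
degenerating to $V\oplus\pi^*M$ (Theorems~\ref{exist} and~\ref{threshold}). So
$k_*$ is the exact threshold both for the failure of \eqref{AH} and for the
transition to $SU(n+m)$. Over other bases we obtain lower and upper bounds for
the threshold, but not its value.

The paper is organized as follows. Section 2 recalls the spectral cover
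construction. Section 3 gives a stability criterion for deformations of a
direct sum and a way to construct them. In section 4 we count the moduli and
prove the two vanishing theorems. In section 5 we construct the stable bundles
and compare $k_*$ with the number of available five-branes. Three arguments
which take place entirely on the base are given in the appendices.

\section{Review of Spectral Cover Bundles}

\subsection{Conventions}

Throughout, $X$ is a smooth projective Calabi-Yau threefold in Weierstrass form
over a smooth rational surface $B$, with section $\sigma$ and fiber class $F$.
We write $K=K_B$ and $c_1=-K$. Then $\sigma^2=-\sigma\cdot\pi^*c_1$ and
$R^1\pi_*\Oc_X=K$. Stability means slope stability. A torsion-free sheaf on $B$
has \emph{type $(m,k)$} if it has rank $m$, vanishing first Chern class and
$c_2=k$.

The discriminant is a non-zero effective divisor of class $12c_1$, so
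$K\cdot H<0$ for every polarization $H$ of $B$. Serre duality then gives
\begin{equation}
\Ext^2_B(G,G')=0\quad\text{for $G,G'$ semistable of equal slope.}
\label{ext2}
\end{equation}

We use some standard facts from \cite{HL}. Torsion-freeness and (semi)stability
are open in flat families, and the saturated subsheaves of the fibers with
slope bounded below form a bounded family. A semistable sheaf $G$ of rank $r$
on a surface satisfies Bogomolov's inequality $2r\ch_2(G)\le c_1(G)^2$. We also
need \cite[Prop.~2.2.7]{HL}:

\smallskip
\noindent(Q) \emph{Let $0\to T\to E_u\to Q\to0$ be a quotient of one fiber of a
flat family. A tangent vector at $u$ lifts to the relative Quot scheme only if
its Kodaira-Spencer class maps to zero in $\Ext^1(T,Q)$. If $\Ext^1(T,Q)=0$,
the Quot scheme is smooth over the base at this point.}

\subsection{Spectral Data and the Matter Curve}

Let $i\colon C\hookrightarrow X$ be an integral surface in
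$|n\sigma+\pi^*\eta|$, finite over $B$, with $n\ge2$, and let $L$ be a line
bundle on $C$. The spectral cover bundle $V$ is the rank $n$ bundle with
relative Fourier-Mukai transform $\varPhi(V)=i_*L[-1]$. We normalize $\varPhi$
as in \cite{AH} and assume that $\det V$ is trivial. For any ample classes
$J_0$ on $X$ and $H$ on $B$, the bundle $V$ is stable with respect to
$\epsilon J_0+\pi^*H$ for small $\epsilon>0$ \cite[Thm.~7.1]{FMW3}.

We assume that the matter curve $S=C\cap\sigma$ is integral. It may be
singular. Its class in $B$ is $\eta-nc_1$, and $g$ denotes its arithmetic
genus. Put $A=L_{|S}$, regarded also as a sheaf on $B$. The Poincar\'e sheaf is
trivial along the section, so base change gives the familiar localization of
charged matter \cite{FMW,Cu,DI}:
\begin{equation}
R\pi_*V=L\sigma^*\varPhi(V)=A[-1].
\label{push}
\end{equation}
Since $\chi(V)=N$, we have
\begin{equation}
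\deg A=g-1-N,\qquad h^0(A)=v,\qquad h^1(A)=N+v .
\label{hA}
\end{equation}

Only \eqref{push} and the stability of $V$ will be used. By relative duality
$V^*$ satisfies \eqref{push} with $K_S\otimes A^{-1}$ in place of $A$.
Replacing $E$ by its dual if necessary, \emph{we assume from now on that
$N\ge0$}.

\subsubsection*{Standard Bundles}
We call $V$ \emph{standard} if $L$ is the restriction to $C$ of the class
$$
\tfrac12(C-\pi^*c_1)+\lambda(n\sigma-\pi^*\eta+n\pi^*c_1),
$$
where $\lambda\in\frac12\mathbb Z$ is such that this class is integral
\cite{FMW}. Then
\begin{equation}
A=\Oc_S\bigl(\tfrac12(K+S)-\lambda\eta\bigr),\qquad N=\lambda\,\eta\cdot S .
\label{stand}
\end{equation}
Replacing $A$ by $K_S\otimes A^{-1}$ reverses the sign of $\lambda$.

\section{Comments on Stability}

\subsection{The Two Summands}

Given $H$, we polarize $X$ by $J=\pi^*H+\epsilon(\sigma+\frac12\pi^*c_1)$ with
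$\epsilon>0$ small and rational. Up to scale this has the form required above,
so $V$ is stable. Moreover
$$
J^2=2\epsilon\,\sigma\cdot\pi^*H+(H+\tfrac\epsilon2c_1)^2F .
$$
If $M$ is an $H$-stable bundle with $c_1(M)=0$, then $\pi^*M$ is $J$-stable, by
the following argument from \cite{AC1}. Let $T\subset\pi^*M$ be saturated of
intermediate rank. Then $c_1(T)\cdot F\le0$, because $\pi^*M$ is trivial on
fibers. Also $c_1(T)\cdot\sigma\cdot\pi^*H<0$, because $T$ is a subbundle at
the generic point of $\sigma$ and $M$ is stable. Hence $c_1(T)\cdot J^2<0$.

\subsection{Deformations of a Direct Sum}

We say that a sheaf \emph{deforms to a stable bundle} if it is the fiber $E_0$
of a flat family $E_t$ over a smooth curve whose general fiber is a stable
bundle. If $E_0=P_1\oplus P_2$, we write $\xi_{12}\in\Ext^1(P_2,P_1)$ and
$\xi_{21}\in\Ext^1(P_1,P_2)$ for the mixed components of the Kodaira-Spencer
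class. The next two lemmas will be used both on $B$ and on $X$. The first is a
version for torsion-free sheaves of the criteria in \cite{Hu,LY}.

\begin{lem}\label{crit}
Let $P_1,P_2$ be stable torsion-free sheaves of slope zero with
$P_1^{**}\not\simeq P_2^{**}$. If $\xi_{12}$ and $\xi_{21}$ have non-zero images
in $\Ext^1(P_2,P_1^{**})$ and $\Ext^1(P_1,P_2^{**})$, then $E_t$ is stable for
general $t$.
\end{lem}

\begin{proof}
Suppose not. We use boundedness and the properness of the relative Quot scheme.
After a base change $t=u^e$, the family over $\C[[u]]$ has a subsheaf
$\mathcal T$ with flat quotient, of intermediate rank and of slope $\ge0$.

Its special fiber $T_0\subset P_1\oplus P_2$ has slope zero. Hence so do
$T_0\cap P_1$ and the image of $T_0$ in $P_2$, and each of these is zero or
agrees with the corresponding summand in codimension one. Since
$\Hom(P_2^{**},P_1^{**})=0$, it follows that $T_0$ agrees with one of the
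summands on an open set $U$ whose complement has codimension at least two. By
symmetry let this summand be $P_2$. We may assume that $P_1$ and $P_2$ are
locally free on $U$.

As $\Hom(P_{2|U},P_{1|U})=0$, the subbundle $P_{2|U}$ has at most one lift to
each order in $u$. Modulo $u^e$ the family is constant, hence so is
$\mathcal T_{|U}$. The obstruction to lifting the constant subbundle modulo
$u^{e+1}$ is $\xi_{12|U}$, which therefore vanishes. But an extension of $P_2$
by the reflexive sheaf $P_1^{**}$ that splits on $U$ splits everywhere, because
a retraction extends in codimension two. This contradicts the hypothesis.
\end{proof}

\subsection{An Explicit Family}

The second lemma describes a situation in which only the quadratic obstruction
has to be checked.

\begin{lem}\label{family}
Let $0\to P\xrightarrow{\iota}P_2\xrightarrow{q}Q\to0$ be exact. Let
$\alpha\in\Ext^1(P_1,P)$ and $\beta\in\Ext^1(Q,P_1)$ satisfy $\alpha\beta=0$ in
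$\Ext^2(Q,P)$. Then there is a flat family over $\mathbb A^1$ with
$$
E_0=P_1\oplus P_2,\qquad \xi_{21}=\iota\alpha,\qquad \xi_{12}=\beta q .
$$
Its fibers fit in exact sequences $0\to G_t\to E_t\to Q\to0$, where $G_t$ is
the extension of $P_1$ by $P$ with class $t\alpha$.
\end{lem}

\begin{proof}
Let $0\to P_1\to W\to Q\to0$ have class $\beta$. Since $\alpha\beta=0$, the
class $\alpha$ is the restriction of some $\tilde\alpha\in\Ext^1(W,P)$. Take
the product with $\mathbb A^1$ and pull $W$ back along $t\colon Q\to Q$. This
gives an extension $\mathcal W$ of $Q$ by $P_1$ with class $t\beta$. It comes
with a projection $p\colon\mathcal W\to Q$ and a map $h\colon\mathcal W\to W$
which is the identity on $P_1$.

Let $\gamma\in\Ext^1(Q,P)$ be the class of $P_2$. Define $\mathcal E$ as the
extension of $\mathcal W$ by $P$ with class
$$
p^*\gamma+t\,h^*\tilde\alpha .
$$
It is an iterated extension of constant families, hence flat, and
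$E_0=P_1\oplus P_2$. The preimage $\mathcal G\subset\mathcal E$ of $P_1$ has
class $t\alpha$. Kodaira-Spencer classes commute with morphisms of flat
families. Applying this to $\mathcal G\to\mathcal E$ gives $\xi_{21}$, and
applying it to $\mathcal E\to\mathcal W$ gives $\xi_{12}$.
\end{proof}

\section{Five-Brane Instanton Transition}

\subsection{Anomaly Cancellation}

With trivial hidden bundle the five-brane class is
$$
c_2(TX)-c_2(V)=\sigma\cdot\pi^*(12c_1-\eta)+a_FF .
$$
For standard bundles one has \cite{FMW,DHOR}
\begin{equation}
a_F=12+\Bigl(10+\frac{n^3-n}{24}\Bigr)c_1^2
-\frac n2\Bigl(\lambda^2-\frac14\Bigr)\eta\cdot S .
\label{aF}
\end{equation}
In the transition, $k\le a_F$ of the vertical five-branes first become a
\emph{pointlike instanton}, that is, a subsheaf of $\Oc_B^{\oplus m}$ of
colength $k$. This is then smoothed to a stable bundle $M$ of type $(m,k)$ with
$m\ge2$. Such a bundle has $h^0=h^2=0$, so $h^1(M)=k-m$ and necessarily
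$k\ge m$. The bound $k\le a_F$ plays no role in the proofs, and we return to it
in section 5.3.

\subsection{Computation of Moduli}

For every coherent sheaf $G$ on $B$, adjunction and \eqref{push} give
\begin{equation}
\Ext^i_X(\pi^*G,V)=\Ext^{i-1}_B(G,A).
\label{adj}
\end{equation}
If $G$ is torsion-free, then $\Ext^2_B(G,A)=\Hom(A,G\otimes K)^*=0$. By Serre
duality on $X$ this means
\begin{equation}
\Hom(V,\pi^*G)=0 .
\label{nohom}
\end{equation}
For $M$ of type $(m,k)$ put
$$
j(M)=\dim\Hom_B(M,A).
$$
Since $\chi(M,A)=-mN$, equation \eqref{adj} and Serre duality give
\begin{equation}
\dim\Ext^1(V,\pi^*M)=mN+j(M),\qquad\dim\Ext^1(\pi^*M,V)=j(M).
\label{mixed}
\end{equation}
So \eqref{AH} is equivalent to $j(M)=0$. For a stable bundle $M$, the Leray
spectral sequence and \eqref{ext2} give the known value
$h^1(\End\pi^*M)=2mk-m^2+1$ \cite{BJPS}. The number of moduli gained in the
transition is therefore
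\begin{equation}
h^1(\End E)-h^1(\End V)=2mk-m^2+1+mN+2j(M).
\label{total}
\end{equation}
As in \cite{AH,HOR}, this counts first order deformations.

If $j(M)=0$, then by (Q) the subsheaf $\pi^*M\subset E$ survives in every small
deformation of $E$. It has slope zero for every polarization. Hence
\begin{equation}
j(M)=0\ \Longrightarrow\ \text{$E$ does not deform to a stable bundle.}
\label{nogo}
\end{equation}

\subsection{A Vanishing Theorem for General $M$}

The argument of \cite{AH} requires $M_{|S}$ to be stable. We use a different
mechanism. A five-brane which dissolves at a general point of $S$ removes one
of the $mv$ vector-like pairs of mixed modes of $V\oplus\Oc_X^{\oplus m}$.

\begin{thm}\label{general}
Let $H$ be any polarization of $B$ and let $k\ge m\ge2$. There is a stable
bundle $M$ of type $(m,k)$, obtained by smoothing a pointlike instanton, with
$$
j(M)\le\max(0,\,mv-k).
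$$
The same then holds for the general member of an irreducible component of the
moduli space. In particular \eqref{AH} holds for these bundles if $k\ge mv$.
\end{thm}

\begin{proof}
Write $\min(k,mv)=k_1+\dots+k_m$ with $0\le k_i\le v$. Choose disjoint sets
$Z_i$ of $k_i$ general points of $S$, and a set $Z'$ of $k-\sum k_i$ points of
$B\setminus S$. Put
$$
M_0=I_{Z_1\cup Z'}\oplus I_{Z_2}\oplus\dots\oplus I_{Z_m}.
$$
By \eqref{hA}, both $A$ and $K_S\otimes A^{-1}$ have at least $k_i$ independent
sections. As $S$ is integral, $Z_i$ imposes independent conditions on both.
Thus $h^0(A(-Z_i))=v-k_i$, and Riemann-Roch gives $H^0(A(Z_i))=H^0(A)$.
Therefore
$$
\Hom(M_0,A)=\bigoplus_iH^0(A(Z_i))=H^0(A)^{\oplus m}.
$$

The sheaf $\mathcal End\,M_0$ has finite colength in $\Oc_B^{\oplus m^2}$, so
its $H^2$ vanishes. Hence the germs of a class $\xi\in\Ext^1(M_0,M_0)$ at the
singular points of $M_0$ can be prescribed freely. At each singular point $p$
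of the $i$-th summand we prescribe a generator of $\lExt^1(I_p,\Oc)\simeq\C$,
where $\Oc$ is the summand with index $i+1$ modulo $m$.

Let $\beta=(\beta_1,\dots,\beta_m)\in H^0(A)^{\oplus m}$. The germ of
$\beta\xi\in\Ext^1(M_0,A)$ at $p\in Z_i$ is
$$
\beta_{i+1}(p)\in A\otimes\C_p\simeq\lExt^1(I_p,A).
$$
So $\beta\xi=0$ forces $\beta_{i+1}\in H^0(A(-Z_i))$ for all $i$. The kernel of
$\beta\mapsto\beta\xi$ thus has dimension at most $\sum(v-k_i)=\max(0,mv-k)$.

The sheaf $M_0$ is semistable. By \eqref{ext2} it lies in a family $M_u$ of
semistable sheaves over a smooth irreducible variety $U$, with surjective
Kodaira-Spencer map at every point. One may take for $U$ an open subset of a
Quot scheme. Choose a smooth curve $\Delta\subset U$ through $0$ with
Kodaira-Spencer class $\xi$.

The homomorphisms from the family over $\Oc_{\Delta,0}$ to the constant family
$A$ form a free module $\mathcal H$. Its rank is $j(M_t)$ for general
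$t\in\Delta$, and $\mathcal H/t\mathcal H$ injects into $\Hom(M_0,A)$. Every
$\beta$ in the image extends to first order, so $\beta\xi=0$. This proves the
bound for general $t$, and by semicontinuity for general $u\in U$. In
appendix~A we check that $M_u$ is locally free and stable for general $u$.
\end{proof}

\subsubsection*{The Bound Is Optimal}
Let $V$ be standard with $\lambda=0$, and suppose that $S-K$ is ample. Put
$R=\frac12(K+S)$. By \eqref{stand} there is an exact sequence
$$
0\to\Oc_B(K-R)\to\Oc_B(R)\to A\to0 .
$$
Since $R-K$ is ample, Kodaira vanishing gives
$$
v=\chi(\Oc_B(R))=1+\tfrac18(S^2-c_1^2).
$$
Let $M$ be any stable bundle of type $(m,k)$. Both $\Hom(M,\Oc(K-R))$ and
$\Ext^2(M,\Oc(R))=H^0(M(K-R))^*$ vanish for reasons of slope. Hence
$$
j(M)\ge\dim\Hom(M,\Oc(R))\ge\chi(M,\Oc(R))=mv-k .
$$
So equality holds in Theorem~\ref{general}, and for $k<mv$ formula \eqref{AH}
fails for every $M$.

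If instead $\lambda>0$, then
\begin{equation}
-\deg A=N-g+1=(\lambda-\tfrac12)\,\eta\cdot S+\tfrac{n+1}2\,c_1\cdot S .
\label{degA}
\end{equation}
This is positive for ample $S$, so $v=0$. We have now evaluated \eqref{total}
for general $M$, all $k\ge m\ge2$, and all standard bundles over a del Pezzo
surface with ample matter curve:
$$
j(M)=\begin{cases}0&\lambda\ne0,\\
\max\bigl(0,\ m+\frac m8(S^2-c_1^2)-k\bigr)&\lambda=0.\end{cases}
$$

\subsubsection*{Comparison With Earlier Results}
Take $B=\Ps^2$, $n=4$, $\lambda=0$ and $\eta$ of degree $17$. Then $S$ is a
quintic, with $g=6$ and $v=3$. Thus $g>1$ does not by itself imply
$H^1(X,V)=0$, contrary to \cite[\S5]{AH}. The inequality $N\ge S^2$, which is
used there and in the derivation of \eqref{AH}, fails in this example. We have
not used it.

By Riemann-Roch, the hypothesis $H^0(\operatorname{ad}M\otimes K(S))=0$ of
\cite{AH} requires $2mk\ge(m^2-1)g$. For $B=\Ps^2$, $\eta=12c_1$, $n=3$,
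$\lambda=\frac12$ and $m=2$ this means $k\ge244$, whereas $a_F=111$.
Theorem~\ref{general} gives \eqref{AH} here for all $k\ge2$.

When $A$ is restricted from $\Ps^2$ or a Hirzebruch surface, $j(M)$ can also be
approached through the known cohomology of general stable bundles on these
surfaces; see \cite{GH,Ko}. Theorem~\ref{general} needs no such assumption on
$A$ or $B$.

\subsection{A Vanishing Theorem for Every $M$}

We now apply Bogomolov's inequality to the kernel of a map $M\to A$. This
method is familiar from restriction theorems \cite[\S7.3]{HL} and from the
study of the gonality of curves on surfaces \cite{La}. The estimate in part (a)
is a form of Miyaoka's inequality \cite{Mi}.

For part (b) we name the assumptions made in the introduction.

\smallskip
\noindent(P) \emph{$B$ is a del Pezzo surface with $c_1^2\ge2$, $\eta$ is
proportional to $c_1$, and $H=c_1$. The curve $D$ is a line on $\Ps^2$, a
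ruling on $\Ps^1\times\Ps^1$, and a $(-1)$-curve otherwise. The class $K+S-2D$
is effective.}

\smallskip
\noindent On $\Ps^2$ the last condition says that $\deg S\ge5$.

\begin{thm}\label{every}
Let $M$ be torsion-free of type $(m,k)$. Then $j(M)=0$ in each of the following
cases.
\begin{enumerate}
\item[(a)] $S$ is ample, $M$ is semistable with respect to $H=S$, and
$k\le N-g$.
\item[(b)] {\rm(P)} holds, $M$ is stable of rank $m\ge2$, and $k<k_*$.
\end{enumerate}
In both cases \eqref{AH} holds and $E$ does not deform to a stable bundle.
\end{thm}

\begin{proof}
Suppose there is a non-zero map $M\to A$, and let $M'$ be its kernel. The image
has finite colength in $A$. So $c_1(M')=-S$ and
\begin{equation}
\chi(M')\ge\chi(M)-\chi(A)=m-k+N .
\label{chilow}
\end{equation}
Let $G_i$ be the Harder-Narasimhan factors of $M'$, of ranks $r_i$.

In case (a) put $a_i=-c_1(G_i)\cdot S$. Semistability of $M$ gives $a_i\ge0$,
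and $\sum a_i=S^2$. By Bogomolov's inequality and the Hodge index theorem,
$$
2\ch_2(M')\le\sum_i\frac{a_i^2}{r_iS^2}\le S^2 .
$$
Hence $\chi(M')=m+\frac12K\cdot S+\ch_2(M')\le m+g-1$. With \eqref{chilow} this
gives $k\ge N-g+1$.

In case (b) all the $G_i$ have strictly negative slope, since $M$ is stable and
$M'$ has negative degree. In appendix~B we deduce that
\begin{equation}
\chi(M')\le g-1-D\cdot(K+S).
\label{chiup}
\end{equation}
With \eqref{chilow} this gives $k\ge k_*$. The last assertion follows from
\eqref{mixed} and \eqref{nogo}.
\end{proof}

Part (a) includes the pointlike instantons. It is sharp whenever
$A\simeq\Oc_S(-Z)$ with $Z$ effective, because $I_Z\oplus\Oc^{\oplus(m-1)}$
then has $k=N-g+1$ and maps onto $A$. The sharpness of (b) is the subject of
the next section.

\section{Comments on the Transition to $SU(n+m)$}

\subsection{Construction of the Stable Bundle}

The construction is not restricted to del Pezzo surfaces.

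\begin{thm}\label{exist}
Let $S$ be ample, $H=S$ and $N\ge g$. Let $D\subset B$ be a smooth rational
curve with $-1\le D^2\le1$, such that $K+S-2D$ is effective and $A^{-1}(D)$ is
globally generated on $S$. Define $k_*$ by \eqref{kstar}. Then for every
$m\ge2$ and $k\ge k_*$ there is a stable bundle $M$ of type $(m,k)$ such that
$V\oplus\pi^*M$ deforms to a $J$-stable bundle with trivial determinant.
\end{thm}

\subsubsection*{The Bundle on the Base}
We have $(K+2D)\cdot D<0$ and $(K+D)\cdot D<0$. An effective divisor in
$|K+2D|$ would therefore contain $2D$, which is impossible because $K$ is not
effective. Together with $H^1(\Oc_B)=H^1(\Oc_D(D))=0$ this gives
\begin{equation}
H^0(K+2D)=H^0(K+D)=0,\qquad H^1(\Oc_B(D))=0 .
\label{Dvan}
\end{equation}
By Bertini's theorem there is a divisor $Z\in|A^{-1}(D)|$ consisting of
$N-g+1+D\cdot S$ distinct smooth points of $S$. It gives an exact sequence
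\begin{equation}
0\to\Oc_B(D-S)\to I_Z(D)\to A\to0 .
\label{IZ}
\end{equation}
Since $D\cdot K=-2-D^2$, the condition $k\ge k_*$ says precisely that
$k-m+2+D^2\ge|Z|$. Choose a set $Y\supset Z$ of $k-m+2+D^2$ points of $B$.

In appendix~C we construct a stable bundle $M$ of type $(m,k)$ with a
filtration whose successive quotients, starting with the subsheaf, are
\begin{equation}
\Oc(-D),\quad I_{p_1},\ \dots,\ I_{p_{m-2}},\quad I_Y(D).
\label{filt}
\end{equation}
Here the $p_i$ are points of $B$. The sheaf $Q=M/\Oc(-D)$ is torsion-free, and
\eqref{Dvan} gives $H^0(Q(K+D))=0$. Let $\beta$ be the composite
$$
\beta\colon Q\to I_Y(D)\subset I_Z(D)\to A .
$$
It is non-zero. By \eqref{adj} we regard it also as an element of
$\Ext^1(\pi^*Q,V)$.

\subsubsection*{Solving the Obstruction}
Put $P=\pi^*\Oc(-D)$. We look for a non-zero element of the kernel of
$$
\Ext^1(V,P)\to\Ext^2(\pi^*Q,P),\qquad\alpha\mapsto\alpha\beta .
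$$
The Serre dual of this map is the map $\Ext^1(P,\pi^*Q)\to\Ext^2(P,V)$ induced
by $\beta$. Since $H^0(Q(K+D))=0$, the Leray spectral sequence and \eqref{adj}
identify it with
$$
H^1(\beta)\colon H^1(B,Q(D))\to H^1(S,A(D)).
$$
This factors through $H^1(I_Z(2D))$. Now $H^2(I_Z(2D))=H^0(K-2D)^*=0$. So by
\eqref{IZ} the cokernel of $H^1(I_Z(2D))\to H^1(A(D))$ is
$$
H^2(\Oc_B(2D-S))=H^0(K+S-2D)^*\neq0 .
$$
Thus $H^1(\beta)$ is not surjective, and there is an $\alpha\ne0$ with
$\alpha\beta=0$.

\subsubsection*{Stability}
Apply Lemma~\ref{family} with $P_1=V$ to the sequence
$$
0\to P\xrightarrow{\iota}\pi^*M\xrightarrow{q}\pi^*Q\to0 .
$$
The class $\xi_{12}=\beta q$ is non-zero, since it corresponds to a non-zero
map $M\to A$. The class $\xi_{21}=\iota\alpha$ is non-zero, since
$\Hom(V,\pi^*Q)=0$ by \eqref{nohom}. The bundles $V$ and $\pi^*M$ are
$J$-stable, and they are not isomorphic because $\pi_*V=0$.

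By Lemma~\ref{crit} the general $E_t$ is $J$-stable. It is locally free because
$E_0$ is, and its determinant is trivial because $H^1(\Oc_X)=0$. This proves
Theorem~\ref{exist}. Note that $c_2(E_t)=c_2(V)+kF$ and $c_3(E_t)=c_3(V)$.

\subsection{The Exact Threshold}

Under the hypotheses of Theorem~\ref{exist}, the least $k$ for which a stable
deformation exists lies between $N-g+1$ and $k_*$, by Theorem~\ref{every}(a).
Under (P) we can determine it.

\begin{thm}\label{threshold}
Assume {\rm(P)}, and let $V$ be standard with $\lambda>0$. For $k\ge m\ge2$ the
following are equivalent.
\begin{enumerate}
\item[(i)] $k\ge k_*$.
\item[(ii)] For some stable bundle $M$ of type $(m,k)$, the bundle
$V\oplus\pi^*M$ deforms to a $J$-stable bundle.
\item[(iii)] For some stable bundle $M$ of type $(m,k)$, formula \eqref{AH}
fails.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (ii)$\Rightarrow$(iii) is \eqref{nogo}, and
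(iii)$\Rightarrow$(i) is Theorem~\ref{every}(b).

For (i)$\Rightarrow$(ii) we check the hypotheses of Theorem~\ref{exist}. The
class $S$ is a positive multiple of $H$, and $N\ge g$ by \eqref{degA}. By
\eqref{stand}, $A^{-1}$ is the restriction of an integral class $bc_1$ with
$b\ge\frac{n+1}2$. It suffices to see that $bc_1+D$ is globally generated. This
is clear on $\Ps^2$ and $\Ps^1\times\Ps^1$. In the other cases $b$ is an
integer, and $c_1+D$ is the pull-back of the anticanonical class of the del
Pezzo surface obtained by contracting $D$. The anticanonical class of a del
Pezzo surface of degree at least two is globally generated, so the same is true
of $(b-1)c_1+(c_1+D)$.
\end{proof}

\subsection{Are There Enough Five-Branes?}

Take $B=\Ps^2$, $n=3$, $\lambda=\frac12$ and $m=2$, with $S$ of degree $d\ge5$.
Equations \eqref{degA} and \eqref{aF} give
$$
k_*=7d-1,\qquad a_F=111 .
$$
So an $SU(3)\times SU(2)$ bundle produced from the available five-branes can be
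deformed to a stable bundle of rank five exactly when $d\le16$. For $d=16$ this
uses up all the vertical five-branes.

Now let all five-branes be vertical, as in \cite{AH}, so that $\eta=12c_1$. Let
$B$ be del Pezzo with $c_1^2\ge2$ and $H=c_1$, and let $V$ be standard with
$\lambda>0$ and $n=3,4,5$. Then (P) holds, and the same two equations give
$$
k_*-a_F\ge\Bigl(\frac{(n+1)(12-n)}2-10-\frac{n^3-n}{24}\Bigr)c_1^2+1-n
\ge6c_1^2-4>0 .
$$
In these models \eqref{AH} holds for every stable $M$ that anomaly cancellation
allows, and $V\oplus\pi^*M$ never deforms to a stable bundle.

\appendix

\section{Smoothing the Pointlike Instanton}

We complete the proof of Theorem~\ref{general}, keeping its notation.

Near a singular point $p$, with local coordinates $x,y$, the sheaf $M_0$ is the
cokernel of $(x,y,0,\dots,0)\colon\Oc\to\Oc^{\oplus(m+1)}$. The family over
$\Delta$ is locally the cokernel of a vector
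$$
(x+tf_1,\ y+tf_2,\ tf_3,\ \dots,\ tf_{m+1}).
$$
By the choice of $\xi$, one of $f_3,\dots,f_{m+1}$ is non-zero at $(p,0)$. So
near $(p,0)$ the vector has no zeros with $t\neq0$. Hence $M_t$ is locally free
for general $t$, and so is $M_u$ for general $u\in U$.

For stability we use a standard argument of Dr\'ezet and Le Potier \cite{DL}.
Suppose that the general $M_u$ is not stable. Then some irreducible component
of a relative Quot scheme maps onto $U$, and its general point is a sequence
$0\to T\to M_u\to Q\to0$ with $T$ and $Q$ non-zero, torsion-free and semistable
of slope zero. Over $u=0$ the kernel is a subsheaf of $\Oc_B^{\oplus m}$ of
degree zero, so its determinant is trivial. Hence $T$ and $Q$ have types
$(r_1,l_1)$ and $(r_2,l_2)$. Here $l_1+l_2=k\ge r_1+r_2$, and $l_i\ge0$ by
Bogomolov's inequality. Therefore
$$
\chi(T,Q)=r_1r_2-r_1l_2-r_2l_1\le r_1r_2-\min(r_1,r_2)(r_1+r_2)<0,
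$$
and $\Ext^1(T,Q)\ne0$.

By \eqref{ext2} we have $\Ext^2(Q,M_u)=\Ext^2(T,T)=0$, so the map
$\Ext^1(M_u,M_u)\to\Ext^1(T,Q)$ is surjective. On the other hand, at a general
point of the component every tangent vector of $U$ lifts, by generic
smoothness. By (Q) the map is then zero, a contradiction.

\section{A Bound for the Euler Characteristic}

We prove \eqref{chiup}. Put $\delta=c_1^2$ and $\rho=c_1\cdot D$. Then
$(\rho,\delta)=(3,9)$ on $\Ps^2$, $(\rho,\delta)=(2,8)$ on $\Ps^1\times\Ps^1$,
and $\rho=1$ otherwise. In each case $\rho$ divides the $c_1$-degree of every
divisor. Write $S=sc_1$, so that $D\cdot(K+S)=\rho(s-1)$ and $\rho s$ is an
integer.

Since $K+S-2D$ is effective, $\delta(s-1)\ge2\rho$. If $\delta=2$, then in fact
$s\ge3$, because $c_1-2D$ is a non-zero class of degree zero and so is not
effective.

Put $f(x)=1+\frac\delta2x(x-1)$, so that $g=f(s)$. This function is positive
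and increasing for $x\ge1$. For $x,x'\ge1$ one has
\begin{equation}
f(x)+f(x')\le f(x+x'-1)+1\le f(x+x'),
\label{conv}
\end{equation}
the two differences being $\delta(x-1)(x'-1)$ and $\delta(x+x'-1)-1$.

Write the slope of $G_i$ as $-\delta x_i$. Then $x_i>0$ and $\sum r_ix_i=s$.
Riemann-Roch, Bogomolov's inequality and the Hodge index theorem give
$$
\chi(G_i)\le r_if(x_i).
$$
If $x_i<1$, the slope of $G_i$ lies strictly between those of $K$ and $\Oc_B$.
Then $H^0(G_i)=0$ and $H^2(G_i)=\Hom(G_i,K)^*=0$, so that $\chi(G_i)\le0$.

\subsubsection*{Case 1: Some $x_i$ Is Less Than One}
For this factor $r_ix_i\delta\ge\rho$. The sum of $r_ix_i$ over the factors
with $x_i\ge1$ is thus at most $s-\rho/\delta$, and $s-\rho/\delta\ge1$. The
remaining factors have $\chi\le0$. By \eqref{conv},
$$
\chi(M')\le f\Bigl(s-\frac\rho\delta\Bigr)
=g-\rho s+\frac\rho2+\frac{\rho^2}{2\delta}.
$$
The last two terms add up to $2$ for $\rho=3$, to $\frac54$ for $\rho=2$, and
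to at most $\frac34$ for $\rho=1$. As $\chi(M')$ is an integer, we obtain
$\chi(M')\le g-\rho s+\rho-1$. This is \eqref{chiup}.

\subsubsection*{Case 2: All $x_i$ Are at Least One}
Counting $x_i$ with multiplicity $r_i$, we have $m\ge2$ numbers $\ge1$ with sum
$s$. So $s\ge2$, and \eqref{conv} gives
$$
\chi(M')\le f(s-1)+1=g+1-\delta(s-1).
$$
This implies \eqref{chiup} provided $(\delta-\rho)(s-1)\ge2$. For $\delta\ge3$
we have $\delta-\rho\ge2$. For $\delta=2$ we have $\delta-\rho=1$ and $s\ge3$.

\section{Construction of $M$}

We construct the bundle \eqref{filt} under the hypotheses of
Theorem~\ref{exist}. First note that $D\cdot(K+S)\ge0$. For $D^2=-1$ this
number is $D\cdot S-1$, and for $D^2\ge0$ the curve $D$ is nef and $K+S$ is
effective. Since $N\ge g$, it follows that $k>m$.

Put $I=I_Y(D)$. For $r=2,\dots,m$ we construct a stable bundle $M_r$ of type
$(r,k-m+r)$ and an exact sequence
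$$
0\to G^{(r)}\to M_r\to I\to0
$$
with two properties. The sheaf $G^{(r)}$ has a filtration with quotients
$\Oc(-D),I_{p_1},\dots,I_{p_{r-2}}$, and $\Ext^1(G^{(r)},\Oc)=0$. We then take
$M=M_m$.

\subsubsection*{Rank Two}
By \eqref{Dvan} we have $H^2(\Oc(-2D))=0$. So there is a class in
$\Ext^1(I,\Oc(-D))$ which generates the local Ext group at each point of $Y$.
The extension
$$
0\to\Oc(-D)\to M_2\to I\to0
$$
is then locally free, with $c_2=|Y|-D^2=k-m+2$. Also $\Ext^1(\Oc(-D),\Oc)=0$ by
\eqref{Dvan}.

Suppose that $\Oc(R)\subset M_2$ with $R\cdot S\ge0$. Then $\Oc(R)$ maps
non-trivially to $I$. This gives an effective divisor $\Gamma\in|D-R|$
containing $Z$, with $\Gamma\cdot S\le D\cdot S<|Z|$. Hence $\Gamma$ contains
$S$, and $S^2\le\Gamma\cdot S\le D\cdot S$. But $(K+S-2D)\cdot S\ge0$ and
$K\cdot S<0$ give $S^2>2D\cdot S$. This contradiction shows that $M_2$ is
stable.

\subsubsection*{Raising the Rank}
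Given $M_r$, write $G=G^{(r)}$. It is a subbundle of $M_r$ away from $Y$. The
filtration of $G$, Serre duality and \eqref{Dvan} give
$$
H^2(G)=0,\qquad\Ext^2(I,G)=0 .
$$
The last quotient of the filtration embeds in $\Oc$, so there is a non-zero map
$w\colon G\to\Oc$. Choose a point $p\notin Y$ at which $w$ does not vanish.
Since $H^2(G)=0$, the map
$$
\Ext^1(I_p,G)\to\lExt^1(I_p,G)\simeq G\otimes\C_p
$$
is surjective. Choose $\alpha\in\Ext^1(I_p,G)$ whose germ $\alpha_p$ satisfies
$w(\alpha_p)\neq0$. The image of $\alpha$ in $\Ext^1(I_p,M_r)$ is non-zero,
because its germ at $p$ is.

Next, since $\Ext^1(I,\C_p)=0$ and $\Ext^1(G,\Oc)=0$, both maps in
$$
\Ext^1(I,I_p)\to\Ext^1(I,\Oc)\to\Ext^1(M_r,\Oc)
$$
are surjective. The last space has dimension $k-m>0$. Choose
$\beta\in\Ext^1(I,I_p)$ with non-zero image in it.

We have $\alpha\beta\in\Ext^2(I,G)=0$. Lemma~\ref{family}, with $P_1=I_p$ and
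$P_2=M_r$, gives a family $0\to G_t\to E_t\to I\to0$ with $E_0=I_p\oplus M_r$.
By Lemma~\ref{crit} the general $E_t$ is stable, of type $(r+1,k-m+r+1)$.

The general $E_t$ is also locally free. At $p$ this holds because
$t\alpha_p\neq0$. At the points of $Y$ it holds because $E_0$ is locally free
there. Elsewhere $E_t$ is an iterated extension of locally free sheaves.

Finally, there is an exact sequence
$$
\Hom(G,\Oc)\to\Ext^1(I_p,\Oc)\to\Ext^1(G_t,\Oc)\to\Ext^1(G,\Oc)=0 .
$$
The second space is one-dimensional, and the first map sends $w$ to
$t\,w(\alpha_p)\neq0$. So $\Ext^1(G_t,\Oc)=0$. We may therefore take
$M_{r+1}=E_t$ and $G^{(r+1)}=G_t$ for general $t$.

\begin{thebibliography}{99}

\bibitem{AC1} B. Andreas and G. Curio, \emph{Stable bundle extensions on
elliptic Calabi-Yau threefolds}, math/0611762.

\bibitem{AC2} B. Andreas and G. Curio, \emph{Deformations of bundles and the
standard model}, arXiv:0706.1158.

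\bibitem{AC3} B. Andreas and G. Curio, \emph{On the existence of stable bundles
with prescribed Chern classes on Calabi-Yau threefolds}, arXiv:1104.3435.

\bibitem{AH} B. Andreas and D. Hern\'andez Ruip\'erez, \emph{Comments on $N=1$
heterotic string vacua}, hep-th/0305123.

\bibitem{BJPS} M. Bershadsky, A. Johansen, T. Pantev and V. Sadov, \emph{On
four-dimensional compactifications of F-theory}, hep-th/9701165.

\bibitem{BDO} E. Buchbinder, R. Donagi and B. A. Ovrut, \emph{Vector bundle
moduli and small instanton transitions}, hep-th/0202084.

\bibitem{Cu} G. Curio, \emph{Chiral matter and transitions in heterotic string
models}, hep-th/9803224.

\bibitem{DI} D.-E. Diaconescu and G. Ionesei, \emph{Spectral covers, charged
matter and bundle cohomology}, hep-th/9811129.

\bibitem{DHOR} R. Donagi, Y.-H. He, B. A. Ovrut and R. Reinbacher, \emph{The
particle spectrum of heterotic compactifications}, hep-th/0405014.

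\bibitem{DW} R. Donagi and M. Wijnholt, \emph{Gluing branes, I},
arXiv:1104.2610.

\bibitem{DL} J.-M. Dr\'ezet and J. Le Potier, \emph{Fibr\'es stables et
fibr\'es exceptionnels sur $\Ps_2$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18}
(1985), 193--243.

\bibitem{FMW} R. Friedman, J. Morgan and E. Witten, \emph{Vector bundles and F
theory}, hep-th/9701162.

\bibitem{FMW3} R. Friedman, J. Morgan and E. Witten, \emph{Vector bundles over
elliptic fibrations}, J. Algebraic Geom. \textbf{8} (1999), 279--401.

\bibitem{GH} L. G\"ottsche and A. Hirschowitz, \emph{Weak Brill-Noether for
vector bundles on the projective plane}, in Algebraic Geometry (Catania
1993/Barcelona 1994), Dekker, 1998.

\bibitem{HOR} Y.-H. He, B. A. Ovrut and R. Reinbacher, \emph{The moduli of
reducible vector bundles}, hep-th/0306121.

\bibitem{Hu} D. Huybrechts, \emph{The tangent bundle of a Calabi-Yau manifold:
deformations and restriction to rational curves}, Comm. Math. Phys.
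\textbf{171} (1995), 139--158.

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The Geometry of Moduli Spaces of
Sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{Ko} J. Kopper, \emph{Stability conditions for restrictions of vector
bundles on projective surfaces}, arXiv:1802.07403.

\bibitem{La} R. Lazarsfeld, \emph{Lectures on linear series}, in Complex
Algebraic Geometry (Park City, 1993), Amer. Math. Soc., 1997.

\bibitem{LY} J. Li and S.-T. Yau, \emph{The existence of supersymmetric string
theory with torsion}, J. Differential Geom. \textbf{70} (2005), 143--181.

\bibitem{Mi} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension of a
minimal variety}, in Algebraic Geometry (Sendai, 1985), North-Holland, 1987.

\bibitem{OPP} B. A. Ovrut, T. Pantev and J. Park, \emph{Small instanton
transitions in heterotic M-theory}, hep-th/0001133.

\bibitem{Wi} E. Witten, \emph{Small instantons in string theory},
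hep-th/9511030.

\end{thebibliography}
\end{document}
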